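\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}
{\par\medskip\noindent{\rm Proof. }}{\hfill$\Box$\par\medskip}
\newenvironment{proofof}[1]
{\par\medskip\noindent{\rm Proof of #1. }}{\hfill$\Box$\par\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\iv}{^{-1}}
\newcommand{\iy}{\infty}
\newcommand{\ovl}{\overline}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bg}{\mathbf g}
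\newcommand{\bh}{\mathbf h}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\renewcommand{\rho}{\varrho}
\renewcommand{\kappa}{\varkappa}

\begin{document}
\title{Toeplitz + Hankel operators with closed range and the matrix $A_p$-condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basor and Ehrhardt characterized the Fredholm operators
$M(\phi)=T(\phi)+H(\phi)$ on $H^p$, for scalar $\phi$, by an asymmetric
factorization of $\phi$ and an $A_p$-condition. We remove the restriction to
finite defect numbers and allow matrix functions. For every $1<p<\iy$ and every
invertible $L^\iy$ matrix function $\Phi$, the operator $M(\Phi)$ has closed
range if and only if $\Phi=\Phi_-\diag(\Theta_1^*,\Theta_2)\Phi_0$, where
$\Theta_1,\Theta_2$ are inner and a weight built from $\Phi_0$ satisfies the
matrix $A_p$-condition. Criteria for one-sided invertibility and for the
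semi-Fredholm and Fredholm properties hold without any assumption on $\Phi$.
The main step is to show that a block Toeplitz operator which is bounded below
on $H^p$ is the product of an invertible Toeplitz operator and one with an inner
symbol. As an application we treat arbitrary operators $T(a)+H(b)$.
\end{abstract}

\section{Introduction}

We study the operator
\[
M(\Phi)=T(\Phi)+H(\Phi)
\]
on the Hardy space $H^p$ of $\C^n$-valued functions on the unit circle $\T$.
Throughout, $1<p<\iy$, $1/p+1/q=1$, and $\Phi\in L^\iy$ is an $n\times n$ matrix
function. With $P$ the Riesz projection,
\[
T(\Phi)f=P(\Phi f),\qquad H(\Phi)f=P(\Phi Jf),\qquad (Jf)(t)=t\iv f(t\iv).
\]
We put $Q=I-P$, $H^p_-=t\iv\ovl{H^p}$ and $\tilde f(t)=f(t\iv)$, and call $f$
even if $\tilde f=f$. Matrix sizes are omitted from the notation for spaces, and
$|\cdot|$ is the Euclidean or the operator norm. The measure on $\T$ is
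normalized, and $GL^\iy$ is the set of invertible elements of $L^\iy$.

Let $N^+$ be the Smirnov class of the disk and $N^-=\ovl{N^+}$. Elements of $N^-$
are regarded as holomorphic functions on $1<|t|\le\iy$. Both classes are
algebras, and $N^+\cap L^p=H^p$. An {\em inner} function is a square matrix
function in $H^\iy$ with unitary boundary values. A square matrix function
$X\in N^+$ with $\det X\not\equiv0$ has inner-outer factorizations
$X=\Theta X_1=X_2\Theta'$, where $\Theta,\Theta'$ are inner and
$X_j^{\pm1}\in N^+$. Taking adjoints gives the corresponding statement for $N^-$.

Let $W$ be a matrix function on $\T$ or on $[-1,1]$ with $W\in L^p$ and
$W\iv\in L^q$. For an arc or interval $\Delta$ put
$E_\Delta f=1_\Delta|\Delta|\iv\int_\Delta f$. We say that $W$ satisfies the
{\em $A_p$-condition} if
\[
[W]_p:=\sup_\Delta\|WE_\Delta W\iv\|_{L^p\to L^p}<\iy .
\]
Up to constants depending on $n$ and $p$, the number $[W]_p$ equals
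\begin{equation}\label{Ap}
\sup_\Delta\frac1{|\Delta|}\left(\int_\Delta\Big(\int_\Delta
|W(x)W(y)\iv|^q\,dy\Big)^{p/q}dx\right)^{1/p},
\end{equation}
see \cite{G,IM}. For $n=1$ this is the Hunt-Muckenhoupt-Wheeden condition.

An {\em $A_p$-factorization} of $\Phi\in GL^\iy$ with the unitary-valued
{\em middle factor} $\Lambda$ is a representation
\[
\Phi=\Phi_-\Lambda\Phi_0
\]
in which $\Phi_-^{\pm1}\in N^-$, the factor $\Phi_0$ is even, and
\begin{equation}\label{sigma}
\sigma(\cos\theta):=\rho(\cos\theta)\,\Phi_0\iv(e^{i\theta}),\qquad
\rho(x):=\frac{(1+x)^{1/2q}}{(1-x)^{1/2p}},
\end{equation}
satisfies the $A_p$-condition on $[-1,1]$. The relations $\sigma\in L^p$ and
$\sigma\iv\in L^q$ mean that $|1+t|\Phi_0\iv\in L^p$ and $|1-t|\Phi_0\in L^q$.
They imply
\begin{equation}\label{weak}
(1+t\iv)\Phi_-\in\ovl{H^p},\qquad (1-t\iv)\Phi_-\iv\in\ovl{H^q}.
\end{equation}
For $n=1$ and $\Lambda=t^\kappa$ we therefore have a weak asymmetric
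factorization in the sense of \cite{BE1} whose weight satisfies the
$A_p$-condition. The main theorem of \cite{BE2} reads as follows.

\begin{theorem}[Basor, Ehrhardt]\label{tBE}
For scalar $\phi\in L^\iy$, the operator $M(\phi)$ is Fredholm on $H^p$ if and
only if $\phi\in GL^\iy$ and $\phi$ has an $A_p$-factorization with middle factor
$t^\kappa$, $\kappa\in\Z$.
\end{theorem}

Ehrhardt \cite{E1} developed the asymmetric factorization of smooth matrix
functions. In \cite[Thm.~6.29]{E2} he characterized the Fredholm operators
$T(a)+H(b)$, $a,b\in L^\iy$, by an antisymmetric factorization of a $2\times2$
matrix function; we rely on the accounts of this thesis in \cite{BE3,DS}. More
explicit results for pairs with $a\tilde a=b\tilde b$ can be found in
\cite{BE3,DS}. The factorization criteria just mentioned concern finite defect
numbers. Our main result shows that the weight (\ref{sigma}) governs the case of
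infinite defect numbers as well.

\begin{theorem}\label{tmain}
Let $1<p<\iy$, let $\Phi\in L^\iy$ be an $n\times n$ matrix function, and consider
$M(\Phi)$ on $H^p$.
\begin{itemize}
\item[\rm(a)] Suppose that $\Phi\in GL^\iy$. Then $M(\Phi)$ has closed range if
and only if $\Phi$ has an $A_p$-factorization with
\[
\Lambda=\diag(\Theta_1^*,\Theta_2),
\]
where $\Theta_1,\Theta_2$ are inner and one of the two blocks may be absent. In
this case the kernel and the range of $M(\Phi)$ are complemented.
\end{itemize}
Moreover, $M(\Phi)$ has one of the following properties if and only if
$\Phi\in GL^\iy$ and $\Phi$ has an $A_p$-factorization with a middle factor of the
indicated form, where $\Theta$ is inner, $k\ge0$ and $k,\kappa_j\in\Z$:
\begin{itemize}
\item[\rm(b)] bounded below (equivalently, left invertible): $\Lambda=\Theta$;
\item[\rm(c)] surjective (equivalently, right invertible): $\Lambda=\Theta^*$;
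\item[\rm(d)] closed range and finite dimensional kernel: $\Lambda=t^{-k}\Theta$;
\item[\rm(e)] range of finite codimension: $\Lambda=t^k\Theta^*$;
\item[\rm(f)] Fredholm: $\Lambda=\diag(t^{\kappa_1},\dots,t^{\kappa_n})$.
\end{itemize}
In case {\rm(f)},
\begin{equation}\label{defect}
\dim\ker M(\Phi)=\sum_j\max\{0,-\kappa_j\},\qquad
\dim\coker M(\Phi)=\sum_j\max\{0,\kappa_j\}.
\end{equation}
\end{theorem}

Theorem \ref{tBE} is the case $n=1$ of (f). Part (f) is an $A_p$-version of
Ehrhardt's criterion and may overlap with \cite{E2}. The main contribution lies in
(a)--(e). We do not treat closed range for $\Phi\notin GL^\iy$; such operators are
never semi-Fredholm. In Section \ref{s4} the theorem is transferred to arbitrary
operators $T(a)+H(b)$.

The difficult direction is necessity. If the defect is infinite, the inner factor
is far from unique, and it has to be chosen so that the $A_p$-condition holds.
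This is done by the next theorem.

\begin{theorem}\label{tT}
Let $1<p<\iy$ and let $G\in GL^\iy$ be an $n\times n$ matrix function. Then the
following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $T(G)$ is bounded below on $H^p$.
\item[\rm(ii)] There is a matrix function $F$ satisfying the $A_p$-condition on $\T$
such that $F^{\pm1}\in N^-$ and $F\iv G\in N^+$.
\item[\rm(iii)] $G=G_1\Theta$, where $\Theta$ is inner and $T(G_1)$ is invertible on
$H^p$.
\end{itemize}
\end{theorem}

For $p=2$ this is a known consequence of Nehari's theorem, going back to Devinatz
and Widom; see \cite{HM,HSS}. For general $p$, invertibility was characterized by
Simonenko (see \cite{LS}) and by Rochberg \cite{Ro}. Spitkovsky \cite{Sp} studied
factorizations with infinite partial indices and derived solvability and closed
range criteria from them; see also \cite{DG}. We are not aware of an earlier proof
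of (i)$\Rightarrow$(iii) for $p\ne2$, even for $n=1$.

The proof uses several known ideas. We pass from $L^p$ to weighted $L^2$-spaces as
Rubio de Francia did \cite{RdF}, and combine this with Nehari's theorem in the
manner of Cotlar and Sadosky \cite{CS}. The weight is then selected by a fixed
point theorem, a device which Rutsky \cite{Ru} used for other problems.

\section{Proof of Theorem \ref{tT}}

We begin with the facts on matrix weights that will be needed. One has
$[W^{-*}]_q=[W^{-T}]_q=[W]_p$, where $W^{-*}$ and $W^{-T}$ are the adjoint and the
transpose of $W\iv$. The $A_p$-condition is preserved by
\begin{itemize}
\item restriction to a subinterval and bi-Lipschitz changes of variable,
\item multiplication from the left by an element of $GL^\iy$,
\item multiplication from the right by an invertible Lipschitz matrix function $R$.
\end{itemize}
The first two claims are clear from (\ref{Ap}). For the third, note that
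$R(x)R(y)\iv=I+O(|\Delta|)$ on $\Delta$. The error term contributes
$O(\|W\|_p\|W\iv\|_q)$ to (\ref{Ap}).

Let $S$ be the singular integral operator on $[-1,1]$, with kernel
$1/(\pi i(y-x))$. For scalar $f\ge0$ put
\[
(\cM_Wf)(x)=\sup_{\Delta\ni x}\frac1{|\Delta|}\int_\Delta|W(x)W(y)\iv|f(y)\,dy .
\]

\begin{theorem}\label{tW}
{\rm(a) (\cite{TV,NT,V})} If $[W]_p<\iy$ on $[-1,1]$, then $WSW\iv$ is bounded on
$L^p[-1,1]$. If $[W]_p<\iy$ on $\T$, then $WPW\iv$ is bounded on $L^p(\T)$.

{\rm(b) (\cite{CG}, \cite[Thm.~1.3]{IM})} If $[W]_2<\iy$ on $\T$, then $\cM_W$ is
bounded on $L^2(\T)$, with a bound that depends only on $n$ and on an upper bound
for $[W]_2$.
\end{theorem}

In the sources these results are stated on $\R$ for positive matrices. The above
versions follow by replacing $W$ with $(W^*W)^{1/2}$ and extending it to $\R$ by
reflection or periodicity, which preserves (\ref{Ap}) up to a constant.

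We also use Simonenko's theorem \cite{LS}. It says that, for $\Sigma\in GL^\iy$,
the operator $T(\Sigma)$ is invertible on $H^p$ if and only if
$\Sigma=W\Sigma_+$, where $W\in\ovl{H^p}$, $W\iv\in\ovl{H^q}$, $\Sigma_+\in H^q$,
$\Sigma_+\iv\in H^p$, and $WPW\iv$ is bounded on $L^p$. In this case
$WPW\iv=\Sigma\,T(\Sigma)\iv P$.

\medskip
In the next two lemmas, $G$ is unitary-valued, $T(G)$ is bounded below, and
$p\ne2$. Then $\|f\|_p+\|g\|_p\le c\|Gf+g\|_p$ for $f\in H^p$, $g\in H^p_-$. By
Khintchine's inequality there is a $c_0\ge1$ such that
\begin{equation}\label{khin}
\|a\|_{p/2}\le c_0\|b\|_{p/2},\qquad
a=\sum_j(|f_j|^2+|g_j|^2),\quad b=\sum_j|Gf_j+g_j|^2,
\end{equation}
for all finite families of trigonometric polynomials $f_j\in H^p$, $g_j\in H^p_-$.
Put
\[
r=\frac p{|p-2|},\qquad \epsilon=\operatorname{sign}(p-2),\qquad
\delta=1-\frac1{3c_0}.
\]
We call a pair $(Z,\Xi)$ {\em admissible} if $Z=U^\epsilon$ for a scalar function
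$U\ge1$ with $\|U\|_r\le3$, and $\Xi\in H^1$ is a matrix function with
\[
|ZG-\Xi|\le\delta Z\quad\mbox{a.e.}
\]
The set of admissible pairs is convex, since $Z\mapsto Z^{\epsilon r}$ is convex.
By $z$ we denote the scalar outer function with $|z|^2=Z$ and $z(0)>0$.

\begin{lemma}\label{l1}
For every $u\ge0$ with $\|u\|_r\le1$ there is an admissible pair with $U\ge1+u$.
\end{lemma}
\begin{proof}
The set $\cZ=\{U^\epsilon:U\ge1+u,\ \|U\|_r\le3\}$ is convex and weakly compact in
$L^1$. Indeed, it is closed and bounded in $L^r$ if $p>2$, and in $L^2$ if $p<2$
(by Fatou's lemma). We claim that for each pair $a,b$ from (\ref{khin}) some
$Z\in\cZ$ satisfies
\begin{equation}\label{ab}
\int aZ\le3c_0\int bZ .
\end{equation}
We may assume that $a\ne0$. If $p>2$, take
$U=1+u+(b/\|b\|_{p/2})^{p/2-1}$. Then $\int bU\ge\|b\|_{p/2}$, and
$\int aU\le3\|a\|_{p/2}$ by H\"older's inequality. If $p<2$, take
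$U=1+u+(a/\|a\|_{p/2})^{1-p/2}$. Then $\int a/U\le\|a\|_{p/2}$ and
$\|b\|_{p/2}\le\|U\|_r\int b/U\le3\int b/U$. In both cases (\ref{ab}) follows from
(\ref{khin}).

The functions $a-3c_0b$ form a convex subset of $L^\iy$. By the minimax theorem, a
single $Z\in\cZ$ satisfies (\ref{ab}) for all $a,b$. Since $G$ is unitary-valued,
we have $|Gf+g|^2=|f|^2+|g|^2+2\operatorname{Re}g^*Gf$. Multiplying $f$ and $g$ by
suitable constants, we obtain
\[
\Big|\int(\bar zg)^*\,\frac{\bar z}{z}G\,(zf)\Big|=\Big|\int g^*Gf\,Z\Big|
\le\delta\,\|zf\|_2\|\bar zg\|_2 .
\]
The functions $zf$ and $\bar zg$ are dense in $H^2$ and $H^2_-$, respectively. The
matrix version of Nehari's theorem \cite{P} gives $\Xi'\in H^\iy$ with
$|(\bar z/z)G-\Xi'|\le\delta$. Now put $\Xi=z^2\Xi'$.
\end{proof}

Let $m=\min\{p,q\}$, so that $1/m=1/2+1/(2r)$.

\begin{lemma}\label{l2}
There is a constant $c_1$ with the following property. To each admissible pair one
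can assign a matrix function $F=W/\bar z$ such that $[W]_2\le c_1$ and
\begin{equation}\label{H}
F^{\pm1}\in\ovl{H^m},\qquad\|F^{\pm1}\|_m\le c_1,\qquad F\iv G\in H^m .
\end{equation}
On the convex hull of finitely many admissible pairs, $F$ depends continuously on
the coefficients, with respect to locally uniform convergence on $1<|t|\le\iy$.
\end{lemma}
\begin{proof}
The function $\Sigma=ZG\Xi\iv$ satisfies $|\Sigma\iv-I|\le\delta$. Hence
$|\Sigma|\le1/(1-\delta)$ and $\operatorname{Re}\Sigma\ge(1-\delta)I/4$. Thus
$T(\Sigma)$ is invertible on $H^2$, and the inverse has norm at most
$4/(1-\delta)$. Let $\Sigma=W\Sigma_+$ be Simonenko's factorization in $L^2$,
normalized by $W(\iy)=I$. Then $\|WPW\iv\|_{L^2\to L^2}\le4/(1-\delta)^2$, and,
column by column,
\begin{equation}\label{Wf}
W=\Sigma\,T(\Sigma)\iv I .
\end{equation}

Given an arc $\Delta$, let $\lambda$ be the point with $1-|\lambda|=|\Delta|$ on
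the radius through its center. Let $b_\lambda$ be the Blaschke factor and
$k_\lambda$ the normalized reproducing kernel at $\lambda$. Then
\[
E_\Delta=\varphi\,(P-b_\lambda Pb_\lambda\iv)\,\bar\varphi,\qquad
\varphi=1_\Delta|\Delta|^{-1/2}k_\lambda\iv,
\]
and $|\varphi|$ is bounded by an absolute constant. Scalar functions commute with
$W$, so $[W]_2$ is bounded in terms of $\delta$. The same holds for
$\|W^{\pm1}\|_2$, because $W^{\pm1}$ have mean value $I$ and hence
$WE_\T W\iv e=We$ and $W^{-*}E_\T W^*e=W^{-*}e$ for $e\in\C^n$.

Since $|z|^{\pm2}\le U$, we have $\|z^{\pm1}\|_{2r}\le\sqrt3$. H\"older's inequality
gives the first two relations in (\ref{H}). The third follows from
$F\iv G=z\iv\Sigma_+\Xi\in N^+$.

Finally, let the coefficients of a convex combination of finitely many pairs
$(Z_i,\Xi_i)$ converge. Then $\log Z$ converges pointwise and is dominated by
$\max_i|\log Z_i|\in L^1$, so $z$ converges locally uniformly in the disk. Also,
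$\Sigma$ converges pointwise and boundedly. Therefore $T(\Sigma)\iv$ converges
strongly, and $W$ converges in $L^2$ by (\ref{Wf}).
\end{proof}

The weight $W$ always satisfies the $A_2$-condition, but $F$ need not satisfy the
$A_p$-condition. We now show that the pair can be chosen so that it does.

\begin{proofof}{Theorem \ref{tT}}
(iii)$\Rightarrow$(i) follows from $T(G)=T(G_1)T(\Theta)$.

(ii)$\Rightarrow$(iii): Write $F\iv G=G_+\Theta$ with $\Theta$ inner and
$G_+^{\pm1}\in N^+$. Then $G_1=FG_+=G\Theta^*$ belongs to $GL^\iy$, whence
$G_+\in H^q$ and $G_+\iv\in H^p$. By Theorem \ref{tW}(a) and Simonenko's theorem,
$T(G_1)$ is invertible.

(i)$\Rightarrow$(ii): Write $G^*G=h^*h$ with $h^{\pm1}\in H^\iy$. Replacing $G$ by
$Gh\iv$, we may assume that $G$ is unitary-valued. If $p=2$, then (\ref{ab}) holds
with $Z=1$, and the above construction gives (ii) with $F=W$. So let $p\ne2$.

Let $\cH$ be the set of all $F$ satisfying (\ref{H}), with the topology of locally
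uniform convergence on $1<|t|\le\iy$. On bounded subsets of $\ovl{H^m}$ this is the
weak topology of $L^m$. Hence $\cH$ is compact, and the maps $F\mapsto F^{\pm1}$
are continuous into $L^m$ with its weak topology. For an arc $\Delta$ and bounded
vector functions $g,h$ with $\|g\|_p=\|h\|_q=1$, the {\em test function}
\[
\ell(F)=\int h^*FE_\Delta F\iv g
=\frac1{|\Delta|}\Big(\int_\Delta h^*F\Big)\Big(\int_\Delta F\iv g\Big)
\]
is therefore continuous on $\cH$. Let $c_2$ be the bound of Theorem \ref{tW}(b) for
weights with $[W]_2\le c_1$. It suffices to find $F\in\cH$ with $|\ell(F)|\le2c_2$
for all test functions. Indeed, taking $\Delta=\T$ and $g$ or $h$ constant then
shows that $F\in L^p$ and $F\iv\in L^q$, and $[F]_p\le2c_2$ follows.

Assume that no such $F$ exists. By compactness there are test functions
$\ell_1,\dots,\ell_L$, with data $\Delta_k,g_k,h_k$, such that
$\max_k|\ell_k|>2c_2$ on $\cH$. Let $\cT$ be the simplex of probability vectors in
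$\R^L$. Define a continuous map $\pi:\cH\to\cT$ by
\[
\pi_k(F)=\frac{(|\ell_k(F)|-2c_2)_+}{\sum_j(|\ell_j(F)|-2c_2)_+}.
\]
For $\tau\in\cT$ put
\[
\bg_\tau=\Big(\sum_k\tau_k|g_k|^p\Big)^{1/p},\quad
\bh_\tau=\Big(\sum_k\tau_k|h_k|^q\Big)^{1/q},\quad
u_\tau=\begin{cases}\bh_\tau^{q/r}&\mbox{if }p>2,\\
\bg_\tau^{p/r}&\mbox{if }p<2.\end{cases}
\]
Then $\|\bg_\tau\|_p=\|\bh_\tau\|_q=\|u_\tau\|_r=1$, and $\tau\mapsto u_\tau$ is
continuous into $L^\iy$.

Cover $\cT$ by finitely many open sets $O_i\ni\tau^i$ on which
$\|u_\tau-u_{\tau^i}\|_\iy<1$, and take a subordinate partition of unity $\psi_i$.
Lemma \ref{l1} provides admissible pairs $(Z_i,\Xi_i)$ with $U_i\ge1+u_{\tau^i}$.
The pair
\[
(Z_\tau,\Xi_\tau)=\sum_i\psi_i(\tau)(Z_i,\Xi_i)
\]
is admissible. Moreover $U_\tau\ge u_\tau$, because $U_i\ge u_\tau$ whenever
$\psi_i(\tau)>0$. Let $F_\tau\in\cH$ be the function given by Lemma \ref{l2}. The
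map $\tau\mapsto\pi(F_\tau)$ is a continuous self-map of $\cT$. By Brouwer's
theorem it has a fixed point $\tau$, which we now omit from the subscripts. Since
$\tau_k>0$ implies $|\ell_k(F)|>2c_2$, we have
\begin{equation}\label{big}
\sum_k\tau_k|\ell_k(F)|>2c_2 .
\end{equation}

We estimate this sum from above. For $\tau_k>0$ write $|g_k|=\bg\,\alpha_k^{1/p}$
and $|h_k|=\bh\,\beta_k^{1/q}$, where $\sum\tau_k\alpha_k\le1$ and
$\sum\tau_k\beta_k\le1$. Put $A=\bg|z|$ and $B=\bh/|z|$. By $F=W/\bar z$ and Young's
inequality,
\[
|\ell_k(F)|\le\frac1{|\Delta_k|}\int_{\Delta_k}\int_{\Delta_k}
B(x)\,|W(x)W(y)\iv|\,A(y)
\Big(\frac{\beta_k(x)}q+\frac{\alpha_k(y)}p\Big)\,dy\,dx .
\]
As $|W(x)W(y)\iv|=|W(y)^{-*}W(x)^*|$, summation gives
\[
\sum_k\tau_k|\ell_k(F)|\le\frac1q\int B\,\cM_WA+\frac1p\int A\,\cM_{W^{-*}}B
\le c_2\|A\|_2\|B\|_2 .
\]
If $p>2$, then $|z|^2=U\ge\bh^{q/r}$ and $2-q/r=q$. Hence
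\[
\|A\|_2^2\le\|\bg\|_p^2\|U\|_r\le3,\qquad\|B\|_2^2\le\int\bh^q=1 .
\]
If $p<2$, then $|z|^{-2}=U\ge\bg^{p/r}$ and $2-p/r=p$, which gives
$\|A\|_2^2\le1$ and $\|B\|_2^2\le3$ in the same way. So the sum in (\ref{big}) is
at most $\sqrt3\,c_2$, a contradiction.
\end{proofof}

\section{Proof of Theorem \ref{tmain}}

Our first lemma is standard; compare \cite{BE1,E1}.

\begin{lemma}\label{l3}
If $M(\Phi)$ is semi-Fredholm, then $\Phi\in GL^\iy$.
\end{lemma}
\begin{proof}
If the range is closed and the kernel is finite dimensional, then
$\|f\|_p\le c\|M(\Phi)f\|_p+\|Kf\|_p$ with some $K$ of finite rank. Take
$f=t^j\varphi$, where $\varphi$ is a trigonometric polynomial, and let $j\to\iy$.
Since $Kf\to0$ and $H(\Phi)f\to0$, we get $\|\varphi\|_p\le c'\|\Phi\varphi\|_p$.
Hence $\Phi\in GL^\iy$. In the other case apply the same argument to the adjoint
$T(\Phi^*)+H(\tilde\Phi^*)$.
\end{proof}

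From now on $\Phi\in GL^\iy$. We will often use that
\begin{equation}\label{mult}
M(Y\Phi)=T(Y)M(\Phi)\qquad\mbox{for }Y\in\ovl{H^\iy}.
\end{equation}
Let $L^p_J=\{f\in L^p:Jf=f\}$. The operator $I+J$ maps $H^p$ isomorphically onto
$L^p_J$. So we can identify $M(\Phi)$ with $P\Phi:L^p_J\to H^p$, and its range is
closed if and only if $\Phi L^p_J+H^p_-$ is closed.

For two operators we write $A_1\sim A_2$ if $A_1\oplus I$ and $A_2\oplus I$, with
identities on suitable Banach spaces, differ only by invertible left and right
factors. This relation preserves the defect numbers, closedness of the range, and
one-sided and generalized invertibility. A block triangular operator with diagonal
entries $A_1$ and $I$ is related in this way to $A_1$.

Next we pass to the interval, using the classical method of conformal gluing
\cite{L}. The map $x=(t+t\iv)/2$ takes $1<|t|\le\iy$ conformally onto
$\Omega=(\C\cup\{\iy\})\setminus[-1,1]$. For a function $f$ on $\T$ and
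$0<\theta<\pi$ put
\[
f\up(\cos\theta)=f(e^{i\theta}),\qquad f\dn(\cos\theta)=f(e^{-i\theta}),\qquad
[f]=f\up-f\dn .
\]
If $f\in N^-$, then $f\up$ and $f\dn$ are its boundary values on $[-1,1]$ from
above and from below. Even functions are identified with functions on $[-1,1]$.
For $\varphi\in L^1[-1,1]$ we regard the Cauchy integral
\[
C\varphi=\frac1{2\pi i}\int_{-1}^1\frac{\varphi(y)}{y-x}\,dy,\qquad x\in\Omega,
\]
as a function of $t$. By the Plemelj formulas, $(C\varphi)\up=\frac12(S+I)\varphi$
and $(C\varphi)\dn=\frac12(S-I)\varphi$.

\begin{lemma}\label{l4}
{\rm(a)} If $\varphi\in L^1[-1,1]$, then $C\varphi\in t\iv N^-$.

{\rm(b)} If $(1-t^{-2})V\in H^1_-$, then $[V]\in L^1[-1,1]$ and $V=C[V]$. In
particular, if $V$ is also even, then $V=0$.
\end{lemma}
\begin{proof}
Let $\psi_k$ be the Fourier coefficients of the even integrable function
$\psi(e^{i\theta})=\varphi(\cos\theta)|\sin\theta|$. Substituting $y=\cos\theta$ and
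expanding the Poisson kernel, we find
\[
(t-t\iv)\,C\varphi=i\Big(\psi_0+2\sum_{k\ge1}\psi_kt^{-k}\Big).
\]
The right side is a Herglotz integral and hence belongs to $N^-$. This proves (a).
In (b), the function $V_1=(t-t\iv)V$ lies in $\ovl{H^1}$. For $\varphi=[V]$ we have
$2i\psi=V_1+\tilde V_1$, so the right side above equals $V_1$.
\end{proof}

Put $\nu=1+t\iv$, $\cX=\nu\iv L^p$ and $\cX_-=\nu\iv H^p_-=\cX\cap t\iv N^-$. The
norm $\|\nu f\|_p$ on $\cX$ is equivalent to $\|\rho f\up\|_p+\|\rho f\dn\|_p$.
Since $J(\nu f)=\nu\tilde f$, the space $\cX_e$ of even elements of $\cX$ equals
$\nu\iv L^p_J$. Let $L^p_\rho=\rho\iv L^p[-1,1]$. The power weight $\rho$ satisfies
the $A_p$-condition, so by Lemma \ref{l4} the map $C:L^p_\rho\to\cX_-$ is an
isomorphism. Define
\[
D(\Phi):\cX_-\to L^p_\rho,\qquad g\mapsto[\Phi\iv g].
\]
Then
\begin{equation}\label{MD}
M(\Phi)\sim D(\Phi).
\end{equation}
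To see this, consider the map $\cX_e\oplus\cX_-\to\cX$, $(f,g)\mapsto\Phi f+g$.
With respect to $\cX=\nu\iv H^p\oplus\cX_-$ it is triangular with diagonal entries
$M(\Phi)$ and $I$. After multiplication by $\Phi\iv$ it is triangular with diagonal
entries $I$ and $D(\Phi)$, if we split $\cX$ into even and odd functions.

\begin{proposition}\label{p1}
Let $\Phi$ have an $A_p$-factorization with $\Lambda=\diag(\Theta_1^*,\Theta_2)$.
Then $M(\Phi)$ has a generalized inverse. It is left invertible if $\Theta_1$ is
absent, and right invertible if $\Theta_2$ is absent.
\end{proposition}
\begin{proof}
By (\ref{MD}) we may consider $D=D(\Phi)$. For $\varphi\in L^p_\rho$ we have
$\Phi_0\varphi=\sigma\iv\rho\varphi\in L^1$, and we put
\[
B\varphi=\Phi_-\Lambda\,C(\Phi_0\varphi).
\]
The upper and lower values of $\Phi\iv B\varphi=\Phi_0\iv C(\Phi_0\varphi)$ are
$\frac12(\Phi_0\iv S\Phi_0\pm I)\varphi$. By Theorem \ref{tW}(a), applied to
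$\sigma$, the operator $B:L^p_\rho\to\cX$ is bounded. Moreover,
$[\Phi\iv B\varphi]=\varphi$. If $\Theta_2$ is absent, then $B\varphi\in t\iv N^-$.
Thus $B$ maps into $\cX_-$ and $DB=I$.

In general, let $g\in\cX_-$ and split $V=\Phi_-\iv g$ into components $V_1,V_2$
according to the blocks of $\Lambda$. By (\ref{weak}), $(1-t^{-2})V\in H^1_-$. The
components of $\Phi_0Dg=[\Lambda\iv V]$ are $[\Theta_1V_1]$ and $[\Theta_2^*V_2]$.
Lemma \ref{l4}(b) gives $C[\Theta_2^*V_2]=\Theta_2^*V_2$, whence
\[
BDg=\Phi_-\begin{pmatrix}\Theta_1^*\,C[\Theta_1V_1]\\ V_2\end{pmatrix}\in t\iv N^- .
\]
Therefore $BDg\in\cX_-$ and $DBDg=Dg$. So $\nu\iv Q\nu B$ is a generalized inverse
of $D$. If $\Theta_1$ is absent, the formula reads $BDg=g$.
\end{proof}

\begin{proposition}\label{p2}
If $M(\Phi)$ is bounded below, then there is a $Y\in N^-$ such that
$\Phi_0:=Y\Phi$ is even and $\rho\Phi_0\iv$ satisfies the $A_p$-condition.
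\end{proposition}
\begin{proof}
Put $G_0=\Phi\dn(\Phi\up)\iv$. Then
\[
\Phi\dn D(\Phi)C=I+\tfrac12(G_0-I)(I+S)\qquad\mbox{on }L^p_\rho .
\]
We transfer this operator to a second copy of the circle. The map
$w=(1+ix)/(1-ix)$ takes the upper half-plane onto the disk and $[-1,1]$ onto the
right half $\gamma$ of the circle, and
\begin{equation}\label{moeb}
\frac{dw'}{w'-w}=\frac{1-ix}{1-ix'}\,\frac{dx'}{x'-x}
=\frac{dx'}{x'-x}-\frac{dx'}{x'+i}.
\end{equation}
The outer function $\omega(w)=(1-iw)^{1/2q}(1+iw)^{-1/2p}$ satisfies the
$A_p$-condition on the circle, and $|\omega|$ is comparable to $\rho$ on $\gamma$.
Extend $G_0$ from $\gamma$ to the whole circle by $I$.

On $\omega\iv L^p$, the operator $G_0P+Q=I+(G_0-I)P$ is triangular with respect to
the splitting of the circle into $\gamma$ and its complement. One diagonal entry is
$I$. By (\ref{moeb}), the other is similar to $\Phi\dn D(\Phi)C$. Furthermore,
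$(f,g)\mapsto f/\omega+g/\bar\omega$ is an isomorphism of $H^p\oplus H^p_-$ onto
$\omega\iv L^p$, and
\[
\bar\omega\,(G_0P+Q)(f/\omega+g/\bar\omega)=Gf+g,\qquad G:=(\bar\omega/\omega)G_0 .
\]
Consequently $M(\Phi)\sim T(G)$, and $T(G)$ is bounded below.

Take $F$ from Theorem \ref{tT}(ii). As functions of $w$,
\[
Y_e:=\bar\omega F\iv\in\ovl{H^1},\qquad Y_i:=\omega F\iv G=Y_eG_0\in H^1 .
\]
Their difference $\varphi=Y_i-Y_e$ vanishes outside $\gamma$. Hence the function
\[
Y=Y_e(\iy)+\frac1{2\pi i}\int_\gamma\frac{\varphi(w')}{w'-w}\,dw'
\]
equals $Y_i$ for $|w|<1$ and $Y_e$ for $|w|>1$. By (\ref{moeb}), $Y$ differs from
$C\varphi$ by a constant. So, as a function of $t$, it belongs to $N^-$ by Lemma
\ref{l4}(a). The relation $Y\up=Y\dn G_0$ says that $\Phi_0=Y\Phi$ is even.
Finally,
\[
\rho\Phi_0\iv=(\rho/\bar\omega)(\Phi\dn)\iv F\qquad\mbox{on }[-1,1].
\]
The factor in front of $F$ lies in $GL^\iy$, so the $A_p$-condition holds.
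\end{proof}

The last auxiliary result reduces closed range to the two one-sided cases. It uses
the following consequence of the matrix corona theorem of Fuhrmann and of
Tolokonnikov's lemma \cite{F}, \cite[Appendix~3]{N}. If $\Upsilon\in\ovl{H^\iy}$ is
an $l\times n$ matrix function and $\Upsilon(\zeta)\Upsilon(\zeta)^*\ge cI>0$ for
all $|\zeta|>1$, then $\Upsilon$ consists of the last $l$ rows of a square matrix
function $h$ with $h^{\pm1}\in\ovl{H^\iy}$.

\begin{proposition}\label{p3}
Let $M(\Phi)$ have closed range and be neither injective nor surjective. Then there
are $h$ with $h^{\pm1}\in\ovl{H^\iy}$ and an even unitary-valued $v$ such that
\[
h\Phi v=\begin{pmatrix}\Phi_{11}&\Phi_{12}\\0&\Phi_{22}\end{pmatrix},
\]
where the diagonal blocks are square, $M(\Phi_{11})$ is surjective, and
$M(\Phi_{22})$ is bounded below.
\end{proposition}
\begin{proof}
Let $\cK=\{f\in L^p_J:\Phi f\in H^p_-\}$, and let $\cS$ be the closed space
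$\Phi L^p_J+H^p_-$. Choose $f_1,\dots,f_k\in\cK$, with $k$ maximal, whose values
are linearly independent on a set of positive measure. They are then independent
a.e., because the minors of $(\Phi f_1,\dots,\Phi f_k)$ belong to $N^-$. Let
$\cE(t)$ be the span of the $f_j(t)$, and put $\cF(t)=\Phi(t)\cE(t)$. Then
$\cE(t\iv)=\cE(t)$. Denote by $L^p(\cE)$ and $L^p(\cF)$ the spaces of
$L^p$-functions with values in these subspaces. By maximality,
$\cK\subset L^p(\cE)$. We claim that
\begin{equation}\label{sub}
\Phi\big(L^p_J\cap L^p(\cE)\big)+\big(H^p_-\cap L^p(\cF)\big)=L^p(\cF).
\end{equation}
The map $(f,g)\mapsto\Phi f+g$ from $L^p_J\oplus H^p_-$ has the closed range $\cS$.
The left side of (\ref{sub}) is the image of a closed subspace containing the
kernel of this map, and hence it is closed. Every trigonometric polynomial is the
sum of an even one and one in $\ovl{H^\iy}$. So the left side contains all
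functions $t^l\Phi f_j$, $l\in\Z$. A function $y\in L^q$ annihilating these
satisfies $y^T\Phi f_j=0$ a.e., and thus annihilates $L^p(\cF)$. This proves
(\ref{sub}).

In particular, $0<k<n$. Also, in {\em every} representation $\Phi f+g$ of an
element of $L^p(\cF)$ with $f\in L^p_J$ and $g\in H^p_-$ we have $g\in L^p(\cF)$,
since $\cK\subset L^p(\cE)$.

Consider the rows in $\ovl{H^2}$ which annihilate $\cF$ pointwise. By Cramer's
rule they span a space of dimension $n-k$ at almost every point. By the
Beurling-Lax theorem they are precisely the rows $y\Upsilon$, $y\in\ovl{H^2}$, where
$\Upsilon\in\ovl{H^\iy}$ is of size $(n-k)\times n$, $\Upsilon\Upsilon^*=I$ and
$\ker\Upsilon=\cF$ on $\T$. We show that $\Upsilon H^p_-=H^p_-$.

Let $g\in H^p_-$ and $y=\Upsilon^*\Upsilon g$. Then $y-g\in L^p(\cF)\subset\cS$.
Hence $y\in\cS$, and $y=\Phi f+g_1$ with $f\in L^p_J$, $g_1\in H^p_-$ and
$\|g_1\|_p\le c\|y\|_p=c\|\Upsilon g\|_p$. From $y-g=\Phi f+(g_1-g)$ we obtain
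$g_1-g\in L^p(\cF)$, that is, $\Upsilon g_1=\Upsilon g$. So $\Upsilon H^p_-$ is
closed.

Now let $\psi\in L^q$ annihilate $\Upsilon H^p_-$ under the pairing
$\int_\T\psi^Tg\,dt$. Then $t\psi^T\Upsilon$ is a row in $\ovl{H^q}$ annihilating
$\cF$. Multiplication by a conjugate outer scalar function brings it into
$\ovl{H^2}$, and we conclude that $t\psi\in N^-$. Thus $\psi\in H^q_-$, and $\psi$
annihilates $H^p_-$. Hence $\Upsilon H^p_-=H^p_-$.

Fix $\zeta$ with $|\zeta|>1$ and a unit vector $e$. Let $\varphi$ be a scalar
function of norm one in $H^p_-$ which maximizes $|\varphi(\zeta)|$. Solving
$\Upsilon g=\varphi e$ with $\|g\|_p\le c$, we get $|g(\zeta)|\le c|\varphi(\zeta)|$.
So $\Upsilon(\zeta)\xi=e$ has a solution with $|\xi|\le c$, which means that
$\Upsilon(\zeta)\Upsilon(\zeta)^*\ge c^{-2}I$. The completion $h$ of $\Upsilon$
satisfies $h\cF=\C^k\oplus0$. Choose an even unitary-valued $v$ with
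$v(\C^k\oplus0)=\cE$. Then $h\Phi v$ has the stated triangular form.

Since $hH^p_-=H^p_-$ and $vL^p_J=L^p_J$, we may assume that $h=v=I$. By (\ref{sub}),
$M(\Phi_{11})$ is surjective. The range of $M(\Phi)$ is therefore the direct sum of
$H^p$ and the range of $M(\Phi_{22})$, so the latter is closed. Each element of
$\ker M(\Phi_{22})$ is the second component of an element of $\ker M(\Phi)$. It
vanishes because $\cK\subset L^p(\cE)$.
\end{proof}

\begin{proofof}{Theorem \ref{tmain}}
By Lemma \ref{l3} we may assume throughout that $\Phi\in GL^\iy$.

{\em Sufficiency.} For (a), (b) and (c) this is Proposition \ref{p1}. For (d) and
(e) it follows from (b), (c) and the identities
$M(\Phi)=T(t^{-k})M(t^k\Phi)$ and $M(t^{-k}\Phi)=T(t^{-k})M(\Phi)$, since $T(t^{-k})$
is Fredholm with index $nk$.

In case (f), let $g\in\ker D(\Phi)$ and $V=\Phi_-\iv g$. The functions
$t^{-\kappa_j}V_j$ are even. Subtract from $t^{-\kappa_j}V_j$ a polynomial $\eta_j(x)$
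of degree less than $-\kappa_j$, with $\eta_j=0$ if $\kappa_j\ge0$, so that the
difference vanishes at infinity. By (\ref{weak}) and Lemma \ref{l4}(b) the
difference is zero. Conversely, any such polynomials give an element
$\Phi_-\Lambda\eta$ of the kernel. This proves the first formula in (\ref{defect}).
For large $k$ the operator $M(t^{-k}\Phi)=T(t^{-k})M(\Phi)$ is surjective by (c), and
its kernel has dimension $\sum(k-\kappa_j)$. Hence $M(\Phi)$ is Fredholm with index
$-\sum\kappa_j$, and the second formula follows.

{\em Necessity in {\rm(b)}.} Take $Y$ and $\Phi_0$ from Proposition \ref{p2}. The two
inner-outer factorizations $Y=\Theta^*\Phi_-\iv=\Psi\iv\Theta'^*$ give
\begin{equation}\label{two}
\Phi=\Phi_-\Theta\,\Phi_0=\Theta'\Psi\,\Phi_0,\qquad
\Phi_-^{\pm1},\Psi^{\pm1}\in N^- .
\end{equation}

{\em Necessity in {\rm(c)}.} Let $\chi=1$ on the upper and $\chi=-1$ on the lower
half of $\T$. Under the pairing $\int_\T f^Tg\,dt$, the annihilators of $H^p_-$ and
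$\Phi L^p_J$ are $H^q_-$ and $\chi\Phi^{-T}L^q_J$. If $\Phi L^p_J+H^p_-=L^p$, they
have trivial intersection and closed sum. So $M(\chi\Phi^{-T})$ is bounded below on
$H^q$. By (b) there is an $A_q$-factorization
$\chi\Phi^{-T}=\Psi_-\Theta\Psi_0$; let $\sigma'$ be its weight. Put
$\mu=(1-t\iv)/(1+t\iv)$. Then $\mu^{\pm1}\in N^-$, $\mu=i\chi|\mu|$ and
$|\mu|^2=(1-x)/(1+x)$. Therefore
\[
\Phi=(\mu\Psi_-^{-T})\,(\Theta^T)^*\,(-i|\mu|\iv\Psi_0^{-T}).
\]
The weight (\ref{sigma}) of this factorization is $i(\sigma')^{-T}$, which satisfies
the $A_p$-condition.

{\em Necessity in {\rm(d)} and {\rm(e)}.} In case (d), all operators $M(t^k\Phi)$,
$k\ge0$, have closed range and finite dimensional kernel by (\ref{mult}). The
kernels $\{f\in L^p_J:\Phi f\in t^{-k}H^p_-\}$ decrease and have trivial
intersection. So $M(t^k\Phi)$ is bounded below for large $k$, and (b) applies. In
case (e), the spaces $\Phi L^p_J+t^kH^p_-$ are closed and of finite codimension.
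They increase and have dense union. So $M(t^{-k}\Phi)$ is surjective for large $k$,
and (c) applies.

{\em Necessity in {\rm(f)}.} After multiplying $\Phi$ by a power of $t$, we may
assume that $M(\Phi)$ is bounded below. In the notation of (\ref{two}), the operator
$T(\Theta'^*)M(\Phi)=M(\Psi\Phi_0)$ is invertible by Proposition \ref{p1}. Hence
$T(\Theta'^*)$ is Fredholm. Its kernel contains the columns of all
$P(t^{-j}\Theta')$, $j\ge1$, so $\Theta'$ is rational by Kronecker's theorem. It
follows that $\det Y$ has only finitely many zeros in $\Omega$. We remove them by
the classical row reduction.

At a finite zero $x_0$, multiply $Y$ from the left by a constant invertible matrix
so that one row vanishes at $x_0$, and divide this row by $x-x_0$. After finitely
many steps no finite zero is left. Write the $j$th row near infinity as
$x^{-\kappa_j}(v_j+o(1))$ with $v_j\ne0$. Suppose that $\sum c_jv_j=0$ is a
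nontrivial relation. Choose $i$ with $c_i\ne0$ and $\kappa_i$ minimal, and replace
the $i$th row by $\sum c_jx^{\kappa_j-\kappa_i}(\mbox{row }j)$. This increases
$\kappa_i$ and multiplies the determinant by a nonzero constant. Since
$\sum\kappa_j$ cannot exceed the order of the determinant at infinity, the process
ends with linearly independent $v_j$.

We have obtained a rational matrix function $R(x)$, regular and invertible on
$[-1,1]$, such that $\Lambda RY$ is holomorphic and invertible on $1<|t|\le\iy$,
where $\Lambda=\diag(t^{\kappa_1},\dots,t^{\kappa_n})$. The entries of
$(\Lambda RY)^{\pm1}$ are combinations of entries of $\Psi^{\mp1}$ with rational
coefficients, and they have no poles in this domain. Hence they belong to $N^-$.
Thus $\Phi=(\Lambda RY)\iv\Lambda\,(R\Phi_0)$ is an $A_p$-factorization, its weight
being $\rho\Phi_0\iv R\iv$.

{\em Necessity in {\rm(a)}.} By (b) and (c) we may assume that Proposition
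\ref{p3} applies. The factors $h$ and $v$ can be absorbed into $\Phi_-$ and
$\Phi_0$. So let $\Phi$ itself be triangular. By (c), inner-outer factorization and
(\ref{two}),
\[
\Phi_{11}=\Theta_3^*A'A_0,\qquad
\Phi_{22}=\Theta_4B'B_0,\qquad \Theta_4B'=B_-\Theta_2 .
\]
Here the $\Theta_j$ are inner, $B_-^{\pm1}\in N^-$, and $A'A_0$ and $B'B_0$ are
$A_p$-factorizations with middle factor $I$. The function
$\Phi'=\diag(\Theta_3,\Theta_4^*)\Phi$ is triangular with diagonal blocks $A'A_0$ and
$B'B_0$. By Proposition \ref{p1}, $M(\Phi')$ is invertible. By (f) and
(\ref{defect}) there is an $A_p$-factorization $\Phi'=\Psi\Phi_0$ with middle factor
$I$.

Split $\Psi$ into blocks $\Psi_{ij}$. The last block row of
$\Phi'^{-1}\Psi=\Phi_0\iv$ shows that $V=B'^{-1}(\Psi_{21},\Psi_{22})$ is even. By
(\ref{weak}), $(1-t^{-2})V\in\ovl{H^1}$. Lemma \ref{l4}(b), applied to $V-V(\iy)$,
shows that $V$ is constant. It has full row rank. Moving a constant invertible
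matrix from $\Psi$ to $\Phi_0$, we can arrange that $V=(0,I)$. Then $\Psi_{21}=0$,
$\Psi_{22}=B'$ and $\Psi_{11}^{\pm1}\in N^-$. Write
$\Theta_3^*\Psi_{11}=A_-\Theta_1^*$ with $\Theta_1$ inner and $A_-^{\pm1}\in N^-$. We
arrive at
\[
\Phi=\begin{pmatrix}A_-&\Theta_3^*\Psi_{12}\Theta_2^*\\0&B_-\end{pmatrix}
\begin{pmatrix}\Theta_1^*&0\\0&\Theta_2\end{pmatrix}\Phi_0 .
\]
The first factor and its inverse belong to $N^-$, so this is the required
factorization.
\end{proofof}

\section{Application to general Toeplitz + Hankel operators}\label{s4}

Because Theorem \ref{tmain} holds for matrix functions, it also covers operators
whose Toeplitz and Hankel parts have unrelated symbols. We use the doubling of the
matrix size from \cite{E1}, combined with the sign function $\chi$ of the previous
section. For $N\times N$ matrix functions $a,b,c,d\in L^\iy$ put
\[
\Phi_{a,b,c,d}=\begin{pmatrix}a+b&\chi(a-b)\\c+d&\chi(c-d)\end{pmatrix}.
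\]

\begin{theorem}\label{tapp}
Let $1<p<\iy$. The singular integral operator with flip
\[
A=P(aI+bJ)+Q(\tilde dI+\tilde cJ)
\]
on $L^p$ satisfies $A\sim M(\Phi_{a,b,c,d})$. Moreover,
\[
T(a)+H(b)\sim M(\Phi),\qquad
\Phi=\begin{pmatrix}a+b&\chi(a-b)\\I&-\chi I\end{pmatrix},
\]
and $\Phi\in GL^\iy$ if and only if $a\in GL^\iy$. Consequently, all statements of
Theorem \ref{tmain} hold with $M(\Phi)$ replaced by $T(a)+H(b)$. In particular, if
$T(a)+H(b)$ is semi-Fredholm, or if it has closed range and $a\in GL^\iy$, then its
kernel and its range are complemented in $H^p$.
\end{theorem}
\begin{proof}
Since $J\chi=-\chi J$, the map $(f_1,f_2)\mapsto u=f_1+\chi f_2$ is an isomorphism of
$L^p_J\oplus L^p_J$ onto $L^p$, and $Ju=f_1-\chi f_2$. Therefore
\[
P\,\Phi_{a,b,c,d}\begin{pmatrix}f_1\\f_2\end{pmatrix}
=\begin{pmatrix}P(au+bJu)\\P(cu+dJu)\end{pmatrix}
=\begin{pmatrix}PAu\\PJAu\end{pmatrix}.
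\]
The map $y\mapsto(Py,PJy)$ is an isomorphism of $L^p$ onto $H^p\oplus H^p$, and the
first assertion follows. For $c=0$ and $d=I$, the operator $A$ is triangular with
respect to $L^p=H^p\oplus H^p_-$, with diagonal entries $T(a)+H(b)$ and $I$. Finally,
$|\det\Phi|=2^N|\det a|$.
\end{proof}

\end{document}
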